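\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ho}{\mathrm H}
\newcommand{\LL}{\mathbf L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
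\newcommand{\gQ}{\mathfrak Q}

\begin{document}

\title{Tor over an Exterior Algebra with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the quotient of a local ring $S$ by a regular sequence, and let $k$ be the residue field. For $S$ regular and $M$ a high syzygy over $R$, Eisenbud, Peeva and Schreyer proved that $\Tor^S(M,k)$ has regularity $1$ over an exterior algebra, and resolved it by two linear strands built from $\Tor^R(M,k)$.

We determine, for arbitrary $S$, exactly which finitely generated modules $N$ can take the place of $k$. They are the modules of finite projective dimension over $S$ such that every component of the cohomological support of $N$ in $\PP^{c-1}_R$ either is finite over $\Spec R$ or has image of dimension at most $1$. In particular, for $S$ regular the theorem holds for all pairs of modules if the singular locus of $R$ has dimension at most $1$. With $\dim N=2$ it can fail as badly as possible. The dual theorem for $\Ext_S(M,N)$ needs no condition on the support.
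\end{abstract}

\maketitle

\section{Introduction}

We fix a noetherian local ring $(S,\mm,k)$ and an ideal $I$ generated by a regular sequence $f_1,\dots,f_c\in\mm$. Put $R:=S/I$ and
$$
E:=\wedge_R(I/I^2)=R\langle e_1,\dots,e_c\rangle,\qquad
\CR:=\Sym_R\big((I/I^2)^*\big)=R[\chi_1,\dots,\chi_c].
$$
We write $\CR_i$ for the forms of degree $i$, and $\Gamma:=\bigoplus_i\Hom_R(\CR_i,R)$ for the graded dual of $\CR$. Unadorned tensor products are over $R$. The letter $M$ always denotes a finitely generated $R$-module, and $M_n$ is its $n$-th syzygy over $R$.

Let $N$ be an $R$-module. The homotopies for the $f_j$ make $T:=\Tor^S(M,N)$ a graded $E$-module, and the CI operators make $H:=\Tor^R(M,N)$ a graded $\CR$-module. Set $T':=E\cdot T_0$ and $T'':=T/T'$, and let $\reg_ET$ be the supremum of the $s$ such that $\Tor_i^E(T,R)_{i+s}\ne0$ for some $i$.

Eisenbud, Peeva and Schreyer \cite{EPS} described $T$ when $S$ is regular, $N=k$, and $M$ is a high syzygy. Their conclusions can be formulated for every $N$. We say that \emph{the structure theorem holds for $(M,N)$} if all of the following are true.

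\begin{itemize}
\item[(i)] The $E$-module $T$ is generated in degrees $\le1$, and $\reg_ET\le1$.

\item[(ii)] If $k$ is infinite and $N$ is finitely generated then, in a suitable basis of $E_1$, the modules $T'$ and $T''$ have lexicographic Gr\"obner degenerations that are filtered by modules $E/(e_p,\dots,e_c)\otimes B$. Here $B$ is an $R$-module and $1\le p\le c+1$.

\item[(iii)] $\Tor_i^E(T,R)_{i+s}\cong\Tor^R_{2i+s}(M,N)$ for $i\ge0$ and $s=0,1$.

\item[(iv)] With $t_2=\sum e_j\otimes\chi_j$, the complex
$$
\LL_s:\quad\cdots\xrightarrow{\ t_2\ }E\otimes H_{s+4}\xrightarrow{\ t_2\ }E\otimes H_{s+2}\xrightarrow{\ t_2\ }E\otimes H_s
$$
resolves $T'$ for $s=0$ and $T''$ for $s=1$. If $R/\ann N$ contains a field $\ell$, then the minimal free resolution of $T$ over $\ell\langle e_1,\dots,e_c\rangle$ is the mapping cone of the map $\LL_1[-1]\to\LL_0$ given by \eqref{tau3}.

\item[(v)] The complexes $T'\otimes\Gamma$ and $T''\otimes\Gamma$, with differential $\sum e_j\otimes\chi_j$, are right resolutions of the $\CR$-modules $H_{\rm even}$ and $H_{\rm odd}$.
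\end{itemize}

One would like this to hold for every $N$ once $M$ is a sufficiently high syzygy. That is false, and our main result says exactly for which $N$ it is true.

Let $\pi:\PP=\Proj\CR\to\Spec R$ be the projection. Let $V(N)\subset\PP$ be the zero locus of the annihilator of the $\CR$-module $\Ext_R(N,N)$. We call a closed subset of $\PP$ \emph{thin} if each of its irreducible components $Z$ either is finite over $\Spec R$ or satisfies $\dim\pi(Z)\le1$.

\begin{thm}\label{main}
For a finitely generated $R$-module $N$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $M$, the structure theorem holds for $(M_n,N)$ when $n\gg0$.
\item[(b)] For every $M$, the $E$-module $\Tor^S(M_n,N)$ is generated in degrees $\le1$ when $n\gg0$.
\item[(c)] $\pd_SN<\infty$ and $V(N)$ is thin.
\item[(d)] $\pd_SN<\infty$, and the quotients of the modules $\Ext^n_R(N,N)$ by their largest submodules of dimension $\le1$ have a bounded number of generators.
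\end{itemize}
\end{thm}

Suppose that $S$ is regular. Then $V(N)$ lies over the set of primes at which $N$ has infinite projective dimension over $R$. So the conditions hold if $\dim N\le1$, and they hold for \emph{every} finitely generated $N$ if the singular locus of $R$ has dimension at most $1$.

We also treat individual pairs. The weakest assertion in (i), if it is required of all the syzygies of $M$, implies the whole structure theorem (Theorem~\ref{criterion}). For finitely generated $N$, the structure theorem holds for the high syzygies of a given $M$ if and only if the $\CR$-modules $\Tor^R_i(H,k)$ are artinian for $i\le c$ (Corollary~\ref{pairs}). For Ext in place of Tor there is no obstruction: the dual of the structure theorem holds for all finitely generated $N$ and the high syzygies of any $M$ with $\pd_SM<\infty$ (Corollary~\ref{ext}).

\smallskip
\noindent{\bf Remark.} In Theorem~\ref{main} the meaning of $n\gg0$ depends on both $M$ and $N$. The factor $E\otimes B$ with $p=c+1$ in (ii) does not occur in \cite{EPS}. It is unavoidable in general, because $\Tor^S(M,R)=E\otimes M$.

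\begin{example}\label{example}
Let $c\ge2$, let $A=k[[x,y]]$ and $S=A[[u_1,\dots,u_{c-1},v_1,\dots,v_c]]$, and take
$$
f_i=xu_i-yu_{i-1}+v_i^2\qquad(1\le i\le c,\quad u_0=u_c=0).
$$
Let $M=N=R/(u,v)=A$, a module of dimension $2$. We show in Section~\ref{Sreg} that for every $n>c$ the $E$-module $\Tor^S(M_n,N)$ needs a generator in its top degree $c$, and so has regularity $c$. For $c=2$ the set $V(N)$ is the blow-up $x\chi_1=y\chi_2$ of the plane $\Spec A$.
\end{example}

\noindent{\bf Related Work.}
The closest earlier result is the theorem of \cite{EPS}, where it is also remarked that $S$ can often be allowed to be Gorenstein. We know of no version with coefficients other than $k$. We use the higher CI operators of \cite{EPS}, found independently by Burke, but no matrix factorizations. Spectral sequences relating the actions of $E$ and $\CR$ appear in \cite{AB}, and Lemma~\ref{bgg} is a form over a base ring of the reciprocity theorem of \cite{EFS}. The set $V(N)$ is the stable support of Burke and Walker \cite{BW}. Cutting down supports by mapping cones, as in Section~\ref{Snotthin}, is the method of \cite{AI,BW}.

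Artinian properties of $H$ in the finite length case are due to Gulliksen \cite{Gu} and Dao \cite{Da}. Chardin, Ghosh and Nemati \cite{CGN} found that dimension $1$ is the threshold in a different problem, the growth of the regularity of graded modules $\Tor^R_n(M,N)$. The criterion in Corollary~\ref{pairs} is dual to cofiniteness in the sense of Hartshorne \cite{Ha}, and the hypersurface $x\chi_1=y\chi_2$ is the one in his counterexample to Grothendieck's conjecture. Thinness is analogous to Bahmanpour's condition \cite{Ba} for all local cohomology modules to be cofinite, and Lemma~\ref{wide} is modeled on results about abelian categories of cofinite modules such as \cite{Me}. Our proofs do not use those results.

\section{CI operators and a spectral sequence}\label{Sci}

We first collect the facts that we will use. Let $C$ be a complex of free $R$-modules. Lift its differential to a map $\tilde d$ of free $S$-modules and write $\tilde d^{\,2}=\sum f_j\tilde\chi_j$. The \emph{CI operators} $\chi_j=R\otimes_S\tilde\chi_j$ are chain maps of degree $-2$. Up to homotopy they are unique and commute with all maps of free complexes \cite[Section~1]{Ei}. Thus the homology of $C\otimes N$ and that of $\Hom_R(C,N)$ are $\CR$-modules, functorially in $C$ and $N$. Gulliksen's theorem \cite{Gu} (see \cite{AS} for the comparison of constructions) says:
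\begin{equation}\label{gull}
\text{if $\pd_SM<\infty$ and $N$ is finitely generated, then $\Ext_R(M,N)$ is finitely generated over $\CR$.}
\end{equation}

Naturality for maps from shifts of $R$ shows that the $\chi_j$ act as zero on $\Ho(C)$. On a tensor product of free complexes the operators are $\chi_j\otimes1+1\otimes\chi_j$. Hence the actions of $\chi_j$ on $\Tor^R(M,N)$ defined from resolutions of $M$ and of $N$ differ only in sign. A form that annihilates $1\in\Ext^0_R(N,N)$ is null-homotopic on a resolution of $N$, so
\begin{equation}\label{ann}
\ann_\CR\Ext_R(N,N)\subset\ann_\CR\Tor^R(M,N).
\end{equation}

Let $G$ be an $R$-free resolution of $M$, let $\tilde G$ be a lifting to $S$, and let $\mathbf K$ be the Koszul complex of $f_1,\dots,f_c$. By \cite[Section~7]{EPS}, there is a differential $t_0+t_1+t_2+\cdots$ on $\mathbf K\otimes_S\tilde G$ that makes it an $S$-free resolution of $M$, on which multiplication by $e_j$ is a homotopy for $f_j$. The map $t_0$ is the Koszul differential, which vanishes after tensoring with $N$. So, with $Y:=G\otimes N$, the $E$-module $T$ is the homology of
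$$
X:=(E\otimes Y,\ t_1+t_2+\cdots),\qquad t_i:E_q\otimes Y_p\to E_{q+i-1}\otimes Y_{p-i}.
$$
Here the $t_i$ are $E$-linear, $t_1$ is the differential of $Y$, and $t_2=\sum e_j\otimes\chi_j$. These statements hold up to the usual signs, which change no kernel or image and which we suppress.

The subcomplexes $F_pX=E\otimes Y_{\le p}$ give a first quadrant spectral sequence of $E$-modules
\begin{equation}\label{ss}
\mathsf E^2_{p,q}=E_q\otimes H_p\Longrightarrow T_{p+q},\qquad d^2=t_2,\qquad d^r:\mathsf E^r_{p,q}\to\mathsf E^r_{p-r,q+r-1}.
\end{equation}
The induced filtration of $T$ is by $E$-submodules. It satisfies $F_0T=T'$ and $T_0+T_1\subset F_1T$.

\section{Linear complexes and the BGG correspondence}

In this section $H=\bigoplus_{p\in\mathbb Z}H_p$ is any graded $\CR$-module with $\chi_jH_p\subset H_{p-2}$. Let $K_{p,q}(H)$ be the homology of
$$
E_{q-1}\otimes H_{p+2}\xrightarrow{\ t_2\ }E_q\otimes H_p\xrightarrow{\ t_2\ }E_{q+1}\otimes H_{p-2}.
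$$
This is the Koszul cohomology of $\chi_1,\dots,\chi_c$ on $H$. It is annihilated by $\CR_+$, and a short exact sequence of modules gives a long exact sequence. Note that $K_{p,c}(H)=H_p/\CR_1H_{p+2}$.

We call $H$ \emph{linear} if $H_p=0$ for $p<0$ and $K_{p,q}(H)=0$ for all $p\ge2$ and all $q$. The second condition says that the complexes $\LL_0(H)$ and $\LL_1(H)$, formed as in (iv), are acyclic. We call $H$ \emph{eventually linear} if $K_{p,q}(H)=0$ for all $p\gg0$ and all $q$.

``Artinian'' refers to chains of graded submodules. An artinian module with finitely generated components has components of finite length, and its graded Matlis dual is finitely generated. The Koszul homology of the dual has finite length, so such a module is eventually linear.

We give $E_q\otimes H_{2i+s}\subset\LL_s(H)$ the internal degree $i+s+q$, and we set $P^s:=\Ho_0(\LL_s(H))$.

\begin{lemma}\label{bgg}
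Let $H$ be linear, let $s\in\{0,1\}$, and put $P=P^s$. Then $\Tor_i^E(P,R)\cong H_{2i+s}$, concentrated in degree $i+s$, and there is an exact sequence of $\CR$-modules
$$
0\to\bigoplus_iH_{2i+s}\to P_s\otimes\Gamma\to P_{s+1}\otimes\Gamma\to\cdots\to P_{s+c}\otimes\Gamma\to0.
$$
\end{lemma}

\begin{proof}
The Cartan complex $(E\otimes\Gamma,\sum e_j\otimes\chi_j)$ is a linear $E$-free resolution of $R$, and it is split over $R$. Hence $\Tor^E_{>0}(E\otimes B,R)=0$ for every $R$-module $B$. So $\LL_s(H)$ can be used to compute $\Tor^E(P,R)$, which gives the first assertion.

The homology of $P\otimes\Gamma$ at $P_a\otimes\Gamma_i$ is $\Tor_i^E(P,R)_{i+a}$, and this vanishes for $a\ne s$. It remains to identify the cycles $Z_i\subset P_s\otimes\Gamma_i=\Hom_R(\CR_i,H_s)$. Consider the $\CR$-linear map $\varphi$ sending $h\in H_{2i+s}$ to $(g\mapsto gh)$. It identifies $H_s$ with $Z_0$. It identifies $H_{s+2}$ with $Z_1=\ker(E_1\otimes H_s\to P_{s+1})$, because $K_{s+2,0}(H)=0$. For $i\ge2$, the map $z\mapsto(\chi_1z,\dots,\chi_cz)$ identifies $Z_i$ with
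$$
\{(z_1,\dots,z_c)\in Z_{i-1}^c\mid \chi_lz_j=\chi_jz_l\text{ for all }j,l\}.
$$
Since $K_{2i+s,0}(H)=K_{2i+s-2,1}(H)=0$, the module $H_{2i+s}$ is obtained from $H_{2i+s-2}$ in the same way. By induction, $\varphi$ maps $H_{2i+s}$ isomorphically onto $Z_i$.
\end{proof}

\begin{prop}\label{cofinite}
Suppose that the $H_p$ are finitely generated over $R$ and vanish for $p<0$. Then $H$ is eventually linear if and only if $\Tor_i^R(H,k)$ is an artinian $\CR$-module for $0\le i\le c$.
\end{prop}

\begin{proof}
Suppose that $H$ is eventually linear. Replacing $H$ by a shift of $H/H_{<n}$, which affects neither condition, we may assume that $H$ is linear. The modules $\Tor_i^R(P^s_a\otimes\Gamma,k)=\Tor_i^R(P_a^s,k)\otimes\Gamma$ are artinian for all $i$. Breaking the sequence of Lemma~\ref{bgg} into short exact sequences and working from the right, we find that all the $\Tor_i^R(H,k)$ are artinian.

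For the converse, consider the complex
$$
C:\quad 0\to E_0\otimes H_{m+2c}\to\cdots\to E_c\otimes H_m\to0
$$
in homological degrees $c,\dots,0$. Artinian modules are eventually linear, so for $m\gg0$ the complexes $\Tor_i^R(C_\bullet,k)$ with $i\le c$ are exact. The hyperhomology spectral sequence then gives $\Ho_a(C\otimes^{\mathbf L}k)=0$ for $a\le c$. If $C$ were not exact, its lowest nonzero homology $\Ho_a(C)$ would give $\Ho_a(C\otimes^{\mathbf L}k)=\Ho_a(C)\otimes k\ne0$.
\end{proof}

Write $E(p)=R\langle e_1,\dots,e_p\rangle$. We order the monomials $e_J$ of $E$ lexicographically, with $e_c\succ\dots\succ e_1$.

\begin{prop}\label{groebner}
Suppose that $k$ is infinite and that $H$ is linear with finitely generated components. There is a basis $e_1,\dots,e_c$ of $E_1$, and for each $s=0,1$ a chain
$$
0=A(0)\subset A(1)\subset\dots\subset A(c+1)=H_s,
$$
such that the initial module of $\ker(E\otimes H_s\to P^s)$ is $\sum_{p=1}^ce_pE\otimes A(p)$. The quotient of $E\otimes H_s$ by this initial module has a filtration with factors $E/(e_p,\dots,e_c)\otimes A(p)/A(p-1)$.
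\end{prop}

\begin{proof}
By Proposition~\ref{cofinite}, the graded $k$-dual of $H\otimes k$ is finitely generated. Its part of degree $\ge2$ has zero socle, because $K_{p,c}(H)=0$ for $p\ge2$. Choose coordinates so that $\chi_c$ is a nonzerodivisor on this part. By Nakayama's lemma, $\chi_c:H_{p+2}\to H_p$ is onto for $p\ge2$.

Put $H'=(0:_H\chi_c)$, a module over $R[\chi_1,\dots,\chi_{c-1}]$ with $H'_s=H_s$, and put $A(c)=\chi_cH_{s+2}$. The complex $\LL_s(H')$, formed over $E(c-1)$, is a subcomplex of $\LL_s(H)$. The quotient is the mapping cone of the injection induced by $\chi_c:H/H'\to H$. Its only homology is therefore $E(c-1)e_c\otimes H_s/A(c)$, in position $0$. It follows that $H'$ is linear and that $\Ho_0(\LL_s(H'))=E(c-1)H_s\subset P^s$. By induction on $c$ we obtain a basis and submodules $A(p)$ such that multiplication in $P^s$ induces isomorphisms
\begin{equation}\label{layers}
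E(p-1)e_p\otimes H_s/A(p)\ \cong\ E(p)H_s/E(p-1)H_s\qquad(1\le p\le c).
\end{equation}

For $a\in A(p)$ we thus have a relation $e_pa=\sum_{j<p}e_ja_j$. If $p<c$, multiplying it by $e_{p+1}$ and applying \eqref{layers} gives $a\in A(p+1)$. These relations show that the initial module contains $\sum_pe_pE\otimes A(p)$. Conversely, a relation with initial term $e_J\otimes a$ and $\max J=p$ lies in $E(p)\otimes H_s$, so $a\in A(p)$ by \eqref{layers}. The quotient by the initial module is $\bigoplus_Je_J\otimes H_s/A(\max J)$, where $\max\emptyset=0$. The submodules generated by the $A(p)$ filter it as claimed.
\end{proof}

\section{The structure of Tor}

We return to $H=\Tor^R(M,N)$. Truncating a resolution of $M$ gives $\Tor^R_p(M_n,N)=H_{n+p}$ for $p\ge1$ and an inclusion $H_n\subset M_n\otimes N$, compatibly with the CI operators. Therefore
\begin{equation}\label{shift}
K_{p,q}\big(\Tor^R(M_n,N)\big)=K_{n+p,q}(H)\qquad\text{for }p\ge2.
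\end{equation}

\begin{thm}\label{criterion}
For any $R$-module $N$ the following are equivalent.
\begin{itemize}
\item[(a)] The $\CR$-module $H=\Tor^R(M,N)$ is linear.
\item[(b)] The structure theorem holds for $(M,N)$.
\item[(c)] For all $n\ge0$, the $E$-module $\Tor^S(M_n,N)$ is generated in degrees $\le1$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). In \eqref{ss} we have $\mathsf E^3_{p,q}=K_{p,q}(H)$, which vanishes unless $p\in\{0,1\}$. Thus $\mathsf E^3=\mathsf E^\infty$, and $T'\cong P^0$ and $T''\cong P^1$ as $E$-modules. This is the first part of (iv). Proposition~\ref{groebner} gives (ii), and Lemma~\ref{bgg} gives (v). By the same lemma, the connecting map $\Tor_i^E(T'',R)\to\Tor_{i-1}^E(T',R)$ has its source in degree $i+1$ and its target in degree $i-1$. It is therefore zero, and (i) and (iii) follow.

Now let $\ell\subset R/\ann N$ be a field and put $\Lambda=\ell\langle e_1,\dots,e_c\rangle$, so that $X=\Lambda\otimes_\ell Y$. Splitting $Y$ over $\ell$ gives chain maps $\iota:H\to Y$ and $\rho:Y\to H$, inducing the identity on $H$, and a homotopy $h$ with $\iota\rho-1=t_1h+ht_1$. Put $\delta=t_2+t_3+\cdots$. Since $h\delta$ lowers the index $p$, the homological perturbation lemma \cite{Cr} applies. It gives a $\Lambda$-linear quasi-isomorphism between $X$ and $\Lambda\otimes_\ell H$, equipped with the differential
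$$
\sum_{m\ge0}\rho\,\delta(h\delta)^m\iota=\tau_2+\tau_3+\cdots .
$$
Here $\tau_r$ lowers $p$ by $r$, the map $\tau_2$ is induced by $t_2$, and
\begin{equation}\label{tau3}
\tau_3=\rho\,(t_3+t_2ht_2)\,\iota.
\end{equation}
(For $N=k$ and $G$ minimal we have $h=0$, and $\tau_3=t_3$ as in \cite{EPS}.)

Filter $\Lambda\otimes_\ell H$ by $i=\lfloor p/2\rfloor$. Every $\tau_r$ lowers $i$. The components that lower it by exactly $1$ are $\tau_2$ and the restriction of $\tau_3$ to odd $p$. So the first page of the resulting spectral sequence is the mapping cone of $\tau_3:\LL_1[-1]\to\LL_0$. This cone is acyclic because $\LL_0$ and $\LL_1$ are. The spectral sequence thus collapses, and the cone resolves $T$. It is minimal since its differential has entries of degrees $1$ and $2$.

(b)$\Rightarrow$(a) is contained in (iv).

(a)$\Rightarrow$(c). By \eqref{shift}, condition (a) passes from $M$ to each $M_n$. Now apply (a)$\Rightarrow$(b).

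(c)$\Rightarrow$(a). Suppose that $K_{p,q}(H)\ne0$ for some $p\ge2$, and choose such a pair with $q$ minimal. By \eqref{shift} we may replace $M$ by $M_{p-2}$ and assume that $p=2$. For $r\ge3$, the differential leaving $\mathsf E^r_{2,q}$ has target zero. The one arriving there starts from a subquotient of $K_{2+r,q-r+1}(H)$, which is zero by the choice of $q$. Hence $\mathsf E^\infty_{2,q}\ne0$. So $F_1T$ is a proper submodule of $T$ containing $T_0+T_1$, contrary to (c).
\end{proof}

Combining Theorem~\ref{criterion} with \eqref{shift} and Proposition~\ref{cofinite}, we obtain:

\begin{cor}\label{pairs}
If $N$ is finitely generated, the following are equivalent.
\begin{itemize}
\item[(a)] The structure theorem holds for $(M_n,N)$ for all $n\gg0$.
\item[(b)] $\Tor^S(M_n,N)$ is generated in degrees $\le1$ for all $n\gg0$.
\item[(c)] $H=\Tor^R(M,N)$ is eventually linear.
\item[(d)] $\Tor_i^R(H,k)$ is an artinian $\CR$-module for $0\le i\le c$.\qed
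\end{itemize}
\end{cor}

For Ext the answer is simpler. Write $-^\vee$ for Matlis duality.

\begin{cor}\label{ext}
Suppose that $\pd_SM<\infty$ and that $N$ is finitely generated. Set
$$
r=\sup\big\{p\ \big|\ \Tor_q^\CR(\Ext_R(M,N),R)^{p+2q}\ne0\text{ for some }q\big\},
$$
where the upper index is the cohomological degree. Then $r<\infty$, and the structure theorem holds for $(M_n,N^\vee)$ if and only if $n\ge r-1$.

For such $n$, let $Q'$ and $Q''$ be the image and kernel of the map
$$
\Ext_S(M_n,N)\to\Hom_R\big(E,\Ext^0_S(M_n,N)\big)
$$
given by the action of $E$. The complexes $Q'\otimes\CR$ and $Q''\otimes\CR$, with differential $\sum e_j\otimes\chi_j$, resolve $\Ext_R^{\rm even}(M_n,N)$ and $\Ext_R^{\rm odd}(M_n,N)$.
\end{cor}

\begin{proof}
By \eqref{gull} we have $r<\infty$. Over both $R$ and $S$ there are isomorphisms $\Tor_i(M,N^\vee)\cong\Ext^i(M,N)^\vee$ compatible with the operators. So $K_{p,q}(\Tor^R(M,N^\vee))$ is dual to the module in the definition of $r$. The first assertion now follows from \eqref{shift} and Theorem~\ref{criterion}. For the pair $(M_n,N^\vee)$ we have $T'=Q'^\vee$ and $T''=Q''^\vee$, and the resolutions in (v) are the graded duals of the asserted ones. Matlis duality is faithful and exact, so the second assertion follows.
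\end{proof}

\section{Thin supports}

A closed subset of a thin set is thin. Also, a closed set $Z\subset\PP$ is finite over $\Spec R$ if and only if its closed fiber is finite. Indeed, in that case some form $g$ of positive degree vanishes nowhere on the closed fiber, and hence nowhere on $Z$, so $Z$ is affine as well as proper.

\begin{thm}\label{thin}
Let $M$ and $N$ be finitely generated $R$-modules, at least one of which has finite projective dimension over $S$. If the annihilator of $H=\Tor^R(M,N)$ defines a thin subset of $\PP$, then $H$ is eventually linear.
\end{thm}

We begin with some reductions. By the symmetry noted in Section~\ref{Sci}, we may assume that $\pd_SM<\infty$. Let $Z$ be the zero locus of $J:=\ann_\CR H$. Choose a proper ideal $\ga\subset R$ with $\dim R/\ga\le1$ that vanishes on the components of $Z$ that are not finite. Choose a homogeneous ideal $\gQ\subset\CR_+$ that defines the union of the finite components. Then there are an element $x\in\mm R$ and a form $g\in\CR_+$ such that
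\begin{equation}\label{data}
\ga\gQ\subset\sqrt J,\qquad R/(\ga,x)\text{ has finite length},\qquad \gQ+(g)\text{ contains a power of }\CR_+.
\end{equation}
These properties persist under completion, and the conclusion of the theorem can be checked after completion. So we may assume that $S$ is complete, retaining only \eqref{data}.

Consider graded $\CR$-modules $W$ with finitely generated components and $W_p=0$ for $p\ll0$. Borrowing a term from \cite{Da}, we call $W$ \emph{almost artinian} if $W/W_{<n}$ is artinian for some $n$. These modules form a Serre subcategory, and they are eventually linear. A homogeneous element of $\CR$ is \emph{almost bijective} on $W$ if its kernel and cokernel on $W$ are almost artinian. We say that
\begin{itemize}
\item $W$ has \emph{type 1} if $\ga W=0$ and $x$ is almost bijective on $W$;
\item $W$ has \emph{type 2} if $\gQ W=0$ and $g$ is almost bijective on $W$.
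\end{itemize}
Let $\mathcal W$ be the class of modules with a finite filtration in which each factor has type 1 or type 2.

\begin{lemma}\label{wide}
Every module in $\mathcal W$ is eventually linear. The class $\mathcal W$ is closed under extensions, and under kernels and cokernels of homogeneous maps.
\end{lemma}

\begin{proof}
If $W$ has type 1, the long exact sequences show that $x$ acts bijectively on $K_{p,q}(W)$ for $p\gg0$. These modules then vanish by Nakayama's lemma. If $W$ has type 2, then $g$ acts bijectively on the Koszul cohomology in high degrees, and it also acts as zero. Since eventual linearity passes to extensions, the first assertion follows. Closure of $\mathcal W$ under extensions is clear. We treat kernels and cokernels in three steps.

\emph{Step 1.} An element is almost bijective exactly when it acts invertibly modulo the Serre subcategory of almost artinian modules. So each type is closed under kernels, cokernels and images of maps between modules of that type. We claim that a module $W$ of either type that is annihilated by both $\ga$ and $\gQ$ has both types.

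Suppose that $W$ has type 1, and let $W'$ be the kernel or cokernel of $g$ on $W$. Then $W'$ has type 1, and by \eqref{data} it is annihilated by a power of $\CR_+$. An almost artinian module annihilated by a power of $\CR_+$ vanishes in high degrees. This applies to $W'/xW'$, so $W'$ vanishes in high degrees by Nakayama's lemma. Thus $W$ has type 2.

Suppose that $W$ has type 2, and let $W'$ be the kernel or cokernel of $x$ on $W$. Then $W'$ has type 2, and by \eqref{data} its components have finite length. So $(0:_{W'}g)$ is artinian, and the graded Matlis dual $U$ of $W'$ has $U/gU$ finitely generated. Hence $U$ is finitely generated and $W'$ is artinian. Thus $W$ has type 1.

\emph{Step 2.} Let $\varphi:W\to W'$ be a map from a module of one type to a module of the other, and let $\mathfrak b\in\{\ga,\gQ\}$ be the ideal belonging to the type of $W'$. Then $\varphi$ factors through $W/\mathfrak bW$. This is the cokernel of a map to $W$ from a finite sum of shifts of $W$, so it has the type of $W$. By Step 1 it has both types. Hence the image of $\varphi$ has the type of $W'$, and by Step 1 it too has both types. It follows that $\ker\varphi$ has the type of $W$ and that $\coker\varphi$ has the type of $W'$.

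\emph{Step 3.} Let $\varphi:W\to W'$ be a map between modules having filtrations of lengths $a$ and $b$ as in the definition of $\mathcal W$. We show by induction on $a+b$ that $\ker\varphi$ and $\coker\varphi$ have such filtrations of lengths at most $a$ and $b$, respectively. Steps 1 and 2 cover $a,b\le1$. If $a\ge2$, let $W^1$ be the first step of the filtration of $W$. Apply the induction hypothesis first to $\varphi_1:W^1\to W'$ and then to $\varphi_2:W/W^1\to\coker\varphi_1$. We have $\coker\varphi=\coker\varphi_2$ and an exact sequence
$$
0\to\ker\varphi_1\to\ker\varphi\to\ker\varphi_2\to0,
$$
which give the claim. The case $b\ge2$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Since $R$ is complete, it has a dualizing complex $D$. We take $D$ to be a bounded complex of injectives, normalized so that $\Ext_R^i(k,D)\ne0$ only for $i=0$. Put
$$
U:=\Ho\big(\Hom_R(Y,D)\big)=\Ext_R\big(M,\Hom_R(N,D)\big).
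$$
The total homology of $\Hom_R(N,D)$ is finitely generated. By \eqref{gull} and induction on the number of nonzero homology modules, $U$ is finitely generated over $\CR$.

For any complex $C$, filtering $D$ by degree gives a spectral sequence with finitely many columns, from $\Ext^i_R(\Ho(C),D)$ to $\Ho(\Hom_R(C,D))$. Here Ext is applied to each graded component. The spectral sequence is natural in $C$. Take $C=Y$ and then $C=\Hom_R(Y,D)$, and use the biduality $Y\simeq\Hom_R(\Hom_R(Y,D),D)$. We get two spectral sequences of $\CR$-modules:
$$
\Ext^i_R(H,D)\Longrightarrow U,\qquad\qquad\Ext^i_R(U,D)\Longrightarrow H.
$$
The first shows that a power of $J$ annihilates $U$. By \eqref{data}, $U$ therefore has a finite filtration whose factors $B$ are shifts of modules $\CR/\gP$, with $\gP$ a homogeneous prime containing $\ga$ or $\gQ$.

If $\ga B=0$, the kernel and cokernel of $x$ on $B$ are finitely generated $\CR$-modules with components of finite length. On such a module $\Ext_R^0(-,D)$ is the graded Matlis dual, which is artinian, and the other $\Ext_R^i(-,D)$ vanish. So each $\Ext^i_R(B,D)$ has type 1. If $\gQ B=0$, the kernel and cokernel of $g$ on $B$ are finitely generated and annihilated by a power of $\CR_+$. Then $g$ is bijective on $B$ in high degrees, so each $\Ext_R^i(B,D)$ has type 2.

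Lemma~\ref{wide} and the long exact sequences of Ext now give $\Ext_R^i(U,D)\in\mathcal W$ for all $i$. By the same lemma, the columns of every later page of the second spectral sequence lie in $\mathcal W$, and so does $H$. Hence $H$ is eventually linear.
\end{proof}

\section{Supports that are not thin}\label{Snotthin}

\begin{thm}\label{notthin}
Let $N$ be a finitely generated $R$-module with $\pd_SN<\infty$, and suppose that $V(N)$ is not thin. Then there is a finitely generated module $M$ such that $H=\Tor^R(M,N)$ satisfies $H_p\ne\CR_1H_{p+2}$ for infinitely many $p$. In particular, $H$ is not eventually linear.
\end{thm}

We first find inside $V(N)$ a subvariety that behaves like the blow-up in Example~\ref{example}.

\begin{lemma}\label{point}
A closed set $Z\subset\PP$ that is not thin contains a point $z$ that is closed in its fiber over $\Spec R$, and whose closure meets the closed fiber $\PP^{c-1}_k$ in a set of positive dimension.
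\end{lemma}

\begin{proof}
We may assume that $Z$ is integral and not finite over $\Spec R$, with image $\Spec A$ for a domain $A$ of dimension $d\ge2$. Let $F$ be the fraction field of $A$. If the generic fiber $Z_F$ has dimension $0$, the generic point of $Z$ will do. So suppose that $\dim Z_F>0$.

There is a discrete valuation ring $O$ of $F$, dominating $A$, whose residue field $k'$ is transcendental over $k$. To obtain one, blow up the maximal ideal of $A$ and take the local ring at the generic point of a $(d-1)$-dimensional component of the exceptional divisor. This ring has dimension $1$. Let $O$ be a localization of its normalization at a maximal ideal, which is a discrete valuation ring by the Krull--Akizuki theorem.

Let $Z_O$ be the closure of $Z_F$ in $\PP_O^{c-1}$. It is integral and flat over $O$, and it maps into $Z$. Its special fiber has dimension $\dim Z_F>0$, so some ratio $\chi_j/\chi_i$ defines a dominant map from an open subset of that fiber to $\mathbb A^1_{k'}$. The image omits only finitely many closed points, and $k'$ has infinitely many elements transcendental over $k$. So there is a closed point $\xi$ of the special fiber at which $\chi_j/\chi_i$ takes such a value. The image of $\xi$ in $\PP^{c-1}_k$ is not a closed point.

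In $\mathcal O=\mathcal O_{Z_O,\xi}$ choose a prime $\mathfrak q$ maximal among those not containing a uniformizer $\varpi$ of $O$. The noetherian local domain $\mathcal O/\mathfrak q$ becomes a field when the nonunit $\varpi$ is inverted, so it has dimension $1$. Since $\kappa(\xi)$ is finite over $k'$, the dimension formula over $O$ reads
$$
1=\dim\mathcal O/\mathfrak q=\dim O+\operatorname{trdeg}_F\kappa(\mathfrak q).
$$
Thus $\mathfrak q$ is a closed point $z$ of $Z_F$. The closure of $z$ in $Z$ contains the image of $\xi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notthin}]
Take $z\in V(N)$ as in Lemma~\ref{point}. Let $\gP\subset\CR$ be its homogeneous prime, with homogeneous generators $g_1,\dots,g_r$, and let $\gp=\gP\cap R$. We may assume that $\chi_1\notin\gP$, and we set $g_{r+1}=\chi_1$. Because $z$ is closed in its fiber, $\gP\CR_\gp$ is the only point of $\Proj\CR_\gp$ containing $\gP$. In particular, $(g_1,\dots,g_{r+1})\CR_\gp$ contains a power of $\CR_+$.

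\emph{Construction of $M$.} We have $\Ext^i_R(N,R)\cong\Ext_S^{i+c}(N,S)=0$ for $i\gg0$. So the dual of the minimal $R$-free resolution of $N$ is eventually exact. Truncate it, and splice it with a free resolution of the kernel at the point of truncation. This gives an exact complex $C(0)$ of finitely generated free modules with
$$
\Ho_p(C(0)\otimes L)=\Ext_R^{-p}(N,L)\qquad\text{for }p\ll0
$$
and every module $L$, compatibly with the CI operators.

For $1\le j\le r+1$, let $C(j)$ be the mapping cone of a chain map representing $g_j$ on $C(j-1)$. These complexes are exact. For a finitely generated module $L$ put $W(j,L)=\Ho(C(j)\otimes L)$. Up to shifts, there are exact sequences of $\CR$-modules
$$
0\to W(j-1,L)/g_jW(j-1,L)\to W(j,L)\to(0:_{W(j-1,L)}g_j)\to0.
$$
By induction on $j$ they give the following.
\begin{itemize}
\item[(1)] A power of $(g_1,\dots,g_j)$ annihilates $W(j,L)$.
\item[(2)] The submodule $W(j,L)_{\le0}$ is finitely generated over $\CR$. For $j=0$ this is \eqref{gull}.
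\item[(3)] $W(j,N)_\gP\ne0$ for $j\le r$. Indeed, since $\chi_1\notin\gP$, this localization depends only on the components of degree $\ll0$. So it is finitely generated, and for $j=0$ it equals $\Ext_R(N,N)_\gP\ne0$. Now use Nakayama's lemma.
\end{itemize}
Set $W=W(r,N)$ and $M=\coker(C(r)_1\to C(r)_0)$. Then $H_p=W_p$ for $p\ge1$.

\emph{Periodicity at $\gp$.} By (1) and (2), the module $W(r+1,R/\gp)_\gp$ vanishes in degrees $\ll0$. Write $C(r+1)_\gp$ as the direct sum of a contractible complex and a minimal one. The minimal summand is exact and vanishes in degrees $\ll0$, so it is zero. Hence $\chi_1$ acts bijectively on $W_\gp$. By (3), it follows that $(W_p)_\gp\ne0$ for all $p$ of at least one parity.

\emph{Counting generators.} Suppose that $W_m=\CR_1W_{m+2}$ for all $m\gg0$. Then we can fix $p$ such that $(W_p)_\gp\ne0$ and $W_p=\CR_jW_{p+2j}$ for all $j\ge0$. Given $j$, consider the finitely generated submodule $B=\CR\cdot W_{p+2j}$ of $W$.

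The module $B_\gp$ is nonzero and $\chi_1$ is injective on it, so its support in $\Proj\CR_\gp$ is not empty. By (1), that support can only be the point $z$. So the support of $B$ contains the closure of $z$, and $B\otimes k$ has Krull dimension at least $2$. Consequently, one of the generators of $B\otimes k$, all of which lie in degree $p+2j$, generates a cyclic module $k[\chi_1,\dots,\chi_c]/\mathfrak c$ of dimension at least $2$. Two of the variables are algebraically independent modulo $\mathfrak c$. Counting the monomials of degree $j$ in them gives
$$
\dim_k(W_p\otimes k)=\dim_k(B_p\otimes k)\ge j+1.
$$
Since $j$ is arbitrary and $W_p$ is finitely generated, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(c)$\Rightarrow$(a). By \eqref{ann}, the annihilator of $\Tor^R(M,N)$ defines a closed subset of $V(N)$, which is thin. Apply Theorem~\ref{thin} and Corollary~\ref{pairs}.

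(a)$\Rightarrow$(b) is part of (i).

(b)$\Rightarrow$(c). Take $M=k$. For some $n$ we have $\Tor_i^S(M_n,N)=0$ for all $i>c+1$. Since $\pd_SR<\infty$, this gives $\Tor_i^S(k,N)=0$ for $i\gg0$, so $\pd_SN<\infty$. By Corollary~\ref{pairs}, $\Tor^R(M,N)$ is eventually linear for every $M$. So $V(N)$ is thin by Theorem~\ref{notthin}.

(c)$\Leftrightarrow$(d). Let $U=\Ext_R(N,N)$, which is finitely generated by \eqref{gull}, and let $U'$ be the submodule of elements $u$ with $\dim Ru\le1$. The associated primes of $U/U'$ are the associated primes $\gP$ of $U$ with $\dim R/(\gP\cap R)\ge2$. So the support of $U/U'$ in $\PP$ is the union of the components of $V(N)$ whose images have dimension at least $2$. This union is finite over $\Spec R$ if and only if its closed fiber is finite. That happens if and only if $(U/U')\otimes k$ has a bounded Hilbert function.
\end{proof}

\section{An example of maximal regularity}\label{Sreg}

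\begin{prop}
In the situation of Example~\ref{example}, let $n>c$ and $T=\Tor^S(M_n,N)$. Then $T_c\ne E_1T_{c-1}$ and $\reg_ET=c$.
\end{prop}

\begin{proof}
The $f_i$ form a regular sequence contained in the ideal $(u,v)$. So $M$ has Tate's resolution \cite[Theorem~4]{Ta}
$$
G=R\langle\alpha_1,\dots,\alpha_{c-1},\beta_1,\dots,\beta_c\rangle\otimes\Gamma,
$$
where the exterior variables $\alpha_i$ and $\beta_i$ map to $u_i$ and $v_i$. The CI operators act through the $\CR$-module structure of $\Gamma$ \cite[Section~7]{Ei}. The differential of $Y=G\otimes A$ is $\sum_{i=1}^{c-1}\alpha_i(x\chi_i-y\chi_{i+1})$. Separating the terms by their degree in the $\alpha_i$ and their monomial in the $\beta_i$, we see that the $\CR$-module $H=\Tor^R(M,N)$ has a direct summand $Z\oplus\beta_1Z$, where
$$
Z_j=\Hom_A\Big(\big(A[\chi_1,\dots,\chi_c]/(x\chi_i-y\chi_{i+1})_{i<c}\big)_j,\ A\Big)\subset H_{2j}.
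$$
This module is torsion-free of rank $1$. It contains the evaluation map $\chi_i\mapsto g_i:=x^{i-1}y^{c-i}$, whose values have no common factor, so this map is a basis. We obtain an $\CR$-linear surjection
$$
H\to\bigoplus_{p\ge0}Aw_p,\qquad \chi_iw_p=g_iw_{p-2}\quad(p\ge2).
$$

Put $p=n-1\ge c$, and let $X$ be the complex of Section~\ref{Sci} for $(M,N)$. The complex $X/F_pX$ is the one attached to the resolution $G_{\ge n}$ of $M_n$, so $T_q=\Ho_{n+q}(X/F_pX)$. The connecting homomorphism, followed by passage to the leading component of a cycle, gives maps
$$
\theta:\ T_q\to\Ho_{p+q}(F_pX)\to E_q\otimes H_p.
$$
They form an $E$-linear map whose image lies in the kernel of $t_2$.

The map $\theta$ is onto for $q=c$. Indeed, a $t_1$-cycle in $E_c\otimes Y_p$ is a cycle of $X$, because the other $t_i$ raise the exterior degree. It is then a boundary in $X$, because $p+c>2c-1=\pd_SM$.

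Compose $\theta$ with $H_p\to Aw_p\to k$ to get $\bar\theta:T\to E\otimes k$. We have $\bar\theta(T_c)\ne0$. An element of $E_{c-1}\otimes Aw_p$ killed by $t_2$ is a syzygy on $g_1,\dots,g_c$. These are minimal generators of $(x,y)^{c-1}$, so its coefficients lie in $(x,y)$. Thus $\bar\theta(T_{c-1})=0$, which proves that $T_c\ne E_1T_{c-1}$ and $\reg_ET\ge c$.

Finally, $n\ge\dim R=c+1$, so $M_n$ is maximal Cohen--Macaulay over $R$ and $T_q=0$ for $q>c$. Computing $\Tor^E(T,R)$ from the Cartan complex gives $\reg_ET\le c$.
\end{proof}

\end{document}
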